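\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\XNLP}{\mathsf{XNLP}}
\newcommand{\NP}{\mathsf{NP}}

\title{Scheduling with Setup Times\\ Parameterized by the Number of Job Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the family scheduling model, $n$ jobs are partitioned into $F$ families, and a machine needs a setup whenever it turns to a different family. In 1989, Monma and Potts showed how to minimize the maximum lateness, the number of tardy jobs, and the total weighted completion time on a single machine in polynomial time for every fixed $F$. The best known algorithms take time $n^{O(F)}$.

We prove that, under standard assumptions, $F$ cannot be removed from the exponent for any of these objectives. All three problems are $\XNLP$-hard for parameter $F$, and hence $\mathsf{W}[t]$-hard for every $t$. Under the Exponential Time Hypothesis, the exponent cannot even be lowered to $o(F)$. For the two due date objectives this holds with unit setup times. For total completion time it holds with unit weights and all numbers encoded in unary.

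We obtain the same lower bounds for the two-machine flow shop $F2|s_f|C_{\max}$. We also show that this problem, known to be $\NP$-hard since 1993, is strongly $\NP$-hard.
\end{abstract}

\section{Introduction}
We study how the complexity of scheduling with setup times depends on the number of job families. We first recall the single machine model and its algorithms, then turn to the two-machine flow shop, and finally state our results. Problems are written in three-field notation~\cite{Graham}.

\subsection{Family setup times on a single machine}
We are given $n$ jobs, partitioned into $F$ \emph{families}. Job $j$ has a processing time $p_j$ and, depending on the objective, a due date $d_j$ or a weight $w_j$. Family $f$ has a \emph{setup time} $s_f\ge0$. A schedule processes the jobs one at a time without preemption. A \emph{batch} is a maximal run of consecutive jobs from one family, and each batch of family $f$ is preceded by a setup of length $s_f$. The completion time $C_j$ is the time at which job $j$ itself ends.

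The classical objectives are the maximum lateness $L_{\max}=\max_j(C_j-d_j)$, the number $\sum U_j$ of jobs with $C_j>d_j$, and the total weighted completion time $\sum w_jC_j$. We refer to Potts and Kovalyov~\cite{PK} for a survey.

Bruno and Downey~\cite{BD} proved that $1|s_f|L_{\max}$ is $\NP$-hard. Cheng, Ng and Yuan~\cite{CNY} proved strong $\NP$-hardness, and Lu and Yuan~\cite{LY} extended this to identical setup times. These results allow arbitrarily many families. However, a plant may handle many orders for only a few products. For this case Monma and Potts~\cite{MP} gave dynamic programs, two of which were later improved by Ghosh~\cite{Ghosh} and by Ghosh and Gupta~\cite{GG}.

\begin{proposition}[\cite{MP,Ghosh,GG}]\label{prop:MP}
Problems $1|s_f|L_{\max}$, $1|s_f|\sum U_j$ and $1|s_f|\sum w_jC_j$ can be solved in time $n^{O(F)}$. Moreover, some optimal schedule processes the jobs of each family
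\begin{itemize}
\item by nondecreasing $d_j$, if the objective is $L_{\max}$;
\item by nonincreasing $w_j/p_j$, if the objective is $\sum w_jC_j$.
\end{itemize}
Ties may be broken in any fixed way.
\end{proposition}

Thus it only remains to interleave $F$ known sequences. Can this be done in time $h(F)\cdot|I|^{O(1)}$, where $h$ is a computable function and $|I|$ is the input length? In other words, are these problems fixed-parameter tractable for parameter $F$? As far as we know, this was open for all three objectives.

\subsection{The two-machine flow shop}
In problem $F2|s_f|C_{\max}$, each job $j$ is processed for $p_{1j}$ time units on a first machine and afterwards for $p_{2j}$ time units on a second one. Each family has a setup time on each machine, and the goal is to minimize the makespan. Without setups the problem is solved by Johnson's rule~\cite{Johnson}. With setups, the following is known.

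\begin{proposition}[\cite{Kleinau,CPS}]
Problem $F2|s_f|C_{\max}$ is $\NP$-hard, and it has a polynomial-time $4/3$-approximation algorithm.
\end{proposition}

To our knowledge, it has remained open whether the problem has a pseudo-polynomial time algorithm.

\subsection{Our contributions}
We answer both questions negatively, under standard assumptions. The class $\XNLP$ consists of the problems with parameter $k$ that a nondeterministic algorithm solves simultaneously in time $h(k)\cdot|I|^{O(1)}$ and space $h(k)\log|I|$. Hardness refers to \emph{pl-reductions}, which are parameterized reductions using space $O(h(k)+\log|I|)$. An $\XNLP$-hard problem is $\mathsf{W}[t]$-hard for every $t$~\cite{BGNS}. We write ETH for the Exponential Time Hypothesis.

\medskip\noindent\emph{Due dates:} Our first result applies already to deciding whether all due dates can be met.

\begin{theorem}\label{thm:due}
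Problem $1|s_f|L_{\max}$ is $\XNLP$-complete for parameter $F$. Assuming ETH, it cannot be solved in time $h(F)\cdot|I|^{o(F)}$ for any computable $h$. Both lower bounds hold with unit setup times, and both hold for $1|s_f|\sum U_j$.
\end{theorem}

The proof stores counters in the digits of a single number, namely the amount of work done ahead of time. Heeger and Hermelin~\cite{HH} used a positional encoding of this kind for $1||\sum w_jU_j$. In our construction, the leading digit determines where a batch may be placed, and that placement writes a new digit. This lets a few families carry out a long computation.

\medskip\noindent\emph{Completion times:} Here every job order is feasible, so a different reduction is needed. It uses only polynomially bounded numbers.

\begin{theorem}\label{thm:sum}
Problems $1|s_f|\sum w_jC_j$ and $1|s_f|\sum C_j$, with all numbers encoded in unary, are $\XNLP$-complete for parameter $F$. Assuming ETH, neither can be solved in time $h(F)\cdot|I|^{o(F)}$ for any computable $h$.
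\end{theorem}

Hence, under ETH, all three exponents in Proposition~\ref{prop:MP} are optimal up to a constant factor.

\medskip\noindent\emph{Flow shop:} The intermediate problem behind Theorem~\ref{thm:due} also reduces to the flow shop.

\begin{theorem}\label{thm:flow}
Even if all setup times are $1$ on the first machine and $0$ on the second, problem $F2|s_f|C_{\max}$ is
\begin{itemize}
\item strongly $\NP$-hard;
\item $\XNLP$-hard for parameter $F$ and, assuming ETH, not solvable in time $h(F)\cdot|I|^{o(F)}$ for any computable $h$.
\end{itemize}
\end{theorem}

In particular, the problem has no FPTAS unless $\mathsf{P}=\NP$. Table~\ref{tab} lists our results.

\begin{table}[h]
\centering
\begin{tabular}{lllll}
\toprule
Problem & Encoding & Parameter & Result & Reference\\
\midrule
$1|s_f|L_{\max}$ & binary & $F$ & $\XNLP$-complete & Theorem~\ref{thm:due}\\
$1|s_f|\sum U_j$ & binary & $F$ & $\XNLP$-hard & Theorem~\ref{thm:due}\\
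\midrule
$1|s_f|\sum w_jC_j$ & unary & $F$ & $\XNLP$-complete & Theorem~\ref{thm:sum}\\
$1|s_f|\sum C_j$ & unary & $F$ & $\XNLP$-complete & Theorem~\ref{thm:sum}\\
\midrule
$F2|s_f|C_{\max}$ & binary & $F$ & $\XNLP$-hard & Theorem~\ref{thm:flow}\\
 & unary & none & $\NP$-hard & Theorem~\ref{thm:flow}\\
\bottomrule
\end{tabular}
\caption{The complexity of family scheduling problems.\label{tab}}
\end{table}

\section{Due dates}\label{sec:due}
This section proves Theorem~\ref{thm:due}. All our parameterized reductions start from the following problem, which we call \textsc{Banded CSP}. The input consists of variables $y_1,\dots,y_m$ with domain $\{0,\dots,q\}$, a parameter $k\le m$, and a list of \emph{conflicts} $(i,a,j,b)$ with $0<j-i<k$. Numbers are given in unary. We ask for an assignment such that no conflict has both $y_i=a$ and $y_j=b$.

\begin{proposition}[\cite{BGNS,CHKX}]\label{prop:csp}
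\textsc{Banded CSP} is $\XNLP$-hard. Assuming ETH, it cannot be solved in time $h(k)\cdot|I|^{o(k)}$ for any computable $h$.
\end{proposition}

This restates two known results. Bodlaender et al.~\cite{BGNS} proved that \textsc{Chained Multicolored Clique} is $\XNLP$-complete. There, the vertices of a graph are arranged in layers and colored with $k'$ colors, where $k'$ is the parameter. One must pick a vertex of each color in each layer so that the picks from any two consecutive layers form a clique. Use one variable per layer and color, ordered by layer, and let its values name the candidate vertices, with repetitions if necessary. Then $k=2k'$ suffices. Similarly, the case $m=k$ contains $k$-\textsc{Clique}, for which the ETH bound is due to Chen et al.~\cite{CHKX}.

All reductions below are pl-reductions that run in polynomial time and increase the parameter at most linearly. They therefore transfer both parts of Proposition~\ref{prop:csp}.

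\subsection{Emptying buffers}
An instance of \textsc{Buffer Emptying} has $K$ initially empty buffers, periods $1,\dots,T$, \emph{arrivals} $a_{f,t}$, \emph{capacities} $c_t$ with $c_T=0$, and a budget $B$. All numbers are nonnegative integers. In period $t$, each buffer $f$ first receives the amount $a_{f,t}$. We may then empty any buffers, at cost $1$ each. Afterwards the total content must be at most $c_t$. We ask whether total cost $B$ suffices. Read backwards in time, this is multi-item lot sizing with a shared inventory bound~\cite{APR}, with unit setup costs and no other costs.

A \emph{plan} assigns to each pair $(f,t)$ with $a_{f,t}>0$ a removal period $e(f,t)\in\{t,\dots,T\}$. Its \emph{size} is the number of distinct pairs $(f,e(f,t))$, and its content after period $t$ is
\[
X_t=\sum_{(f,t'):\ t'\le t<e(f,t')}a_{f,t'} .
\]
We have a yes-instance if and only if some plan has size at most $B$ and satisfies $X_t\le c_t$ for all $t$. Indeed, a solution gives a plan by recording when each arrival is removed. Conversely, emptying the buffers as a plan prescribes removes each arrival no later than planned.

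We put $X_0=c_0=0$. Let $P$ be the sum of all arrivals, and let $P_{\ge t}$ and $P_{\le t}$ be the sums over the indicated periods. Define
\begin{equation}\label{eq:ZL}
Z=B+1,\qquad L=Z(P+\max_t c_t)+T+B+1 .
\end{equation}

\begin{lemma}\label{lem:lmax}
\textsc{Buffer Emptying} with $K$ buffers reduces to deciding whether an instance of $1|s_f|L_{\max}$ with $K+2$ families and unit setup times has a schedule without tardy jobs.
\end{lemma}
\begin{proof}
Let
\[
D_t=(T-t+1)(L+1)+Z(P_{\ge t}+c_{t-1})+B .
\]
By~\eqref{eq:ZL} we have $D_t<(T-t+2)L$. For each period $t$ we create a \emph{separator} $S_t$ with processing time $L$ and due date $D_t$. It belongs to family $K+1$ if $t$ is odd, and to family $K+2$ otherwise. For each $a_{f,t}>0$ we create a job $(f,t)$ in family $f$, with processing time $Za_{f,t}$ and due date $D_t-L$.

Consider a schedule without idle time in which the separators appear in the order $S_T,\dots,S_1$ and each job $(f,t)$ precedes $S_t$. It defines a plan: let $e(f,t)$ be the index of the first separator after $(f,t)$. Each separator needs its own setup, so $S_t$ completes at time
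\begin{equation}\label{eq:sep}
(T-t+1)(L+1)+Z(P_{\ge t}+X_{t-1})+b_t ,
\end{equation}
where $b_t$ counts the setups of families $1,\dots,K$ before $S_t$.

Given a feasible plan, schedule for $t=T,\dots,1$ the jobs with removal period $t$, grouped by family, and then $S_t$. We have $b_t\le B$, so $S_t$ is on time by~\eqref{eq:sep}. Job $(f,t)$ completes at least $L$ time units before $S_t$ does, so it is on time too.

Conversely, take a schedule without tardy jobs and remove its idle time. For every $t$, the separators $S_T,\dots,S_t$ complete before time $(T-t+2)L$, so they are the first $T-t+1$ separators. Hence the separators appear in the order $S_T,\dots,S_1$. Job $(f,t)$ completes before time $(T-t+1)L$ and thus precedes $S_t$. Now~\eqref{eq:sep} gives $ZX_{t-1}+b_t\le Zc_{t-1}+B$. As $B<Z$, this implies $X_{t-1}\le c_{t-1}$. For $t=1$ it gives $b_1\le B$, and the size of the plan is at most $b_1$.
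\end{proof}

\subsection{Monotone programs}
We next describe the computations that buffers can simulate. A \emph{monotone program} works on $K$ registers. Each register is either \emph{free} or holds a value in $\{0,\dots,N\}$. The program is a fixed sequence of instructions of two kinds:
\begin{itemize}
\item A \emph{gate} has a set of occupied input registers, a bound $b\le N$, and a set of free output registers. Each output $o$ comes with a nondecreasing function $\varphi_o\colon\{0,\dots,N\}\to\{0,\dots,N\}$. Let $\sigma$ be the sum of the input values. If $\sigma>b$, the run fails. Otherwise the gate writes to each output $o$ an arbitrary value between $\varphi_o(\sigma)$ and $N$, and frees its inputs.
\item A \emph{choice} writes values from $\{0,1\}$ to two free registers. At least one of the two values must be $1$.
\end{itemize}
All registers are free at the start and at the end, so each value is read by exactly one gate. The program is \emph{feasible} if some run does not fail. A run is \emph{tight} if gates always write exactly $\varphi_o(\sigma)$. By monotonicity, a feasible program has a tight run that does not fail.

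The next lemma uses the familiar device of storing a value together with its complement, as in monotone circuits~\cite{Gold}.

\begin{lemma}\label{lem:prog}
\textsc{Banded CSP} reduces to feasibility of a monotone program with $2k+5$ registers and $N=q+3$.
\end{lemma}
\begin{proof}
Variable $j$ is represented by two values $y_j$ and $\bar y_j$. For $j=1,\dots,m$, the program does the following.
\begin{enumerate}
\item A gate without inputs writes $y_j$ and $\bar y_j$, using the zero function. Then we repeat the following $q$ times. A choice writes $\beta$ and $\bar\beta$. A gate reads $y_j$ and $\beta$ and writes a new $y_j$, using the identity function. Another gate does the same for $\bar y_j$ and $\bar\beta$.
\item For each conflict $(i,a,j,b)$ we go through the four pairs
\[
(y_i,a),\quad(\bar y_i,q-a),\quad(y_j,b),\quad(\bar y_j,q-b).
\]
For a pair $(y,\theta)$, a gate reads $y$ and has two outputs. The first is a new $y$, written with the identity function. The second is a flag, written with the function that is $1$ for $\sigma\ge\theta$ and $0$ otherwise. Finally, a gate with bound $3$ and no outputs reads the four flags.
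\item If $j\ge k$, two gates without outputs discard $y_{j-k+1}$ and $\bar y_{j-k+1}$.
\end{enumerate}
At the end we discard the remaining values one by one. All unspecified bounds are $N$. At any time, at most $k$ pairs and five further values are present.

Given a solution $(a_1,\dots,a_m)$, choose the bits so that a tight run has $y_j=a_j$ and $\bar y_j=q-a_j$ after Step~1. The four flags of a conflict $(i,a,j,b)$ are all $1$ only if $a_i=a$ and $a_j=b$. So this run does not fail.

Conversely, take a run that does not fail. After Step~1 we have $y_j+\bar y_j\ge q$. Let $a_j=\min\{y_j,q\}$ at that moment. Later copies can only be larger, so $y_j\ge a_j$ and $\bar y_j\ge q-a_j$ from then on. If a conflict $(i,a,j,b)$ had $a_i=a$ and $a_j=b$, its four flags would be positive and the run would fail.
\end{proof}

\subsection{The construction}
Consider a monotone program with $K$ registers and instructions $1,\dots,R$. We use one buffer per register. Let $U$ be the least power of two greater than $KN$, and set
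\[
u_r=U^{R-r},\qquad H=U^R .
\]
A value $x$ that will be read by instruction $r$ is stored as the amount $xu_r$. We call $u_r$ the \emph{unit} of this value. The point of this choice is that
\begin{equation}\label{eq:digits}
\begin{gathered}
\text{the values read after instruction $r$ occupy less than $u_r$ in total,}\\
\text{and all stored values together occupy less than $H$.}
\end{gathered}
\end{equation}
So when a gate is reached, the sum of its inputs is the leading digit of the total content.

We translate the instructions in order. Arrivals that are not mentioned are zero. If instruction $r$ is a gate with bound $b$, it becomes the following periods:
\begin{itemize}
\item A \emph{test} period with capacity $(b+1)u_r-1$.
\item For each output $o$ in turn, with function $\varphi$ and unit $u$:
\begin{itemize}
\item Periods labeled $N,N-1,\dots,0$, in this order. In the period labeled $N$, buffer $o$ receives $H$. In the period labeled $j<N$, it receives $(\varphi(j+1)-\varphi(j))u$. The period labeled $j$ has capacity $H+ju_r-1$.
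\item One more period, with capacity $H-1$, in which $o$ receives $\varphi(0)u$.
\end{itemize}
\item A period with capacity $H-1$ in which each input buffer receives $H$.
\end{itemize}
A choice becomes two periods. In the first, both of its buffers receive $H$, and the capacity is $2H-1$. In the second, each of the two receives its unit, and the capacity is $H-1$.

We append a last period with capacity $0$. The budget $B$ is the number of arrivals of size $H$. All numbers have polynomially many bits and can be written in logarithmic space.

\subsection{Correctness}
\begin{lemma}\label{lem:sim}
The constructed instance of \textsc{Buffer Emptying} is a yes-instance if and only if the program is feasible.
\end{lemma}
\begin{proof}
The \emph{window} of an arrival of size $H$ runs from its own period to the first period, possibly the same one, with capacity below $H$. The receiving buffer must be emptied within this window. Windows of the same buffer are disjoint. By the choice of $B$, every solution therefore has exactly one emptying for each window, and no others. We consider only strategies of this form.

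We show by induction that, between instructions, free registers correspond to empty buffers and all other buffers hold a value in $\{0,\dots,N\}$ times its unit. Along the way we determine which values can occur.

Let instruction $r$ be a gate whose inputs sum to $\sigma$. Apart from arrivals of size $H$, an output buffer receives at most $N$ times its unit. So by~\eqref{eq:digits}, until the inputs are emptied, the total content apart from arrivals of size $H$ has the form $\sigma u_r+\delta$ with $0\le\delta<u_r$, and it is less than $H$. In particular, the test period is passed if and only if $\sigma\le b$.

Assume $\sigma\le b$, and consider an output $o$. If its arrival of size $H$ is still present at the end of the period labeled $j$, then the capacity constraint reads
\[
H+\sigma u_r+\delta\le H+ju_r-1 .
\]
This is equivalent to $\sigma<j$. Once $o$ has been emptied, the remaining capacities of its periods are respected. Hence $o$ can be emptied precisely in the periods with labels $j\in\{\sigma,\dots,N\}$. Afterwards it collects
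\[
\sum_{i=0}^{j-1}\bigl(\varphi(i+1)-\varphi(i)\bigr)u+\varphi(0)u=\varphi(j)u .
\]
So the value written is at least $\varphi(\sigma)$, and it can be made exactly $\varphi(\sigma)$. The last period of the gate empties the inputs.

For a choice, the capacities are respected if and only if at least one of the two buffers is emptied in the first period. A buffer emptied in the first period ends with value $1$, and a buffer emptied in the second ends with value $0$.

Thus every solution describes a run that does not fail, and every tight run that does not fail is described by a solution. All buffers are empty at the end, so the last capacity is respected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:due}]
Lemmas~\ref{lem:prog}, \ref{lem:sim} and~\ref{lem:lmax} turn \textsc{Banded CSP} into an instance with $2k+7$ families and unit setup times. Since $L_{\max}\le0$ is equivalent to $\sum U_j=0$, the lower bounds follow from Proposition~\ref{prop:csp}.

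For membership in $\XNLP$, order each family as in Proposition~\ref{prop:MP} and repeatedly guess the family of the next job. We store the current family and, for each family, the numbers of jobs and setups performed so far. This takes $O(F\log n)$ bits. The current time is a sum of input numbers determined by these counters, so the lateness of each job can be checked in logarithmic space.
\end{proof}

\section{Completion times}\label{sec:sum}
We now prove Theorem~\ref{thm:sum}. Our schedules will consist of rounds, with one batch of each ordinary family per round. Between two rounds, a family has some short jobs that may join either of its two neighboring batches. The number that join the earlier batch is a variable. The best order of the batches in a round depends on these variables, and this dependence couples different families.

\subsection{An intermediate problem}
Write $u^+=\max\{u,0\}$. An instance of \textsc{Chain Energy} consists of the following data, given in unary:
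\begin{itemize}
\item positive integers $K,R,M,\Lambda$;
\item for each \emph{chain} $f\in\{1,\dots,K\}$ and \emph{position} $r\in\{0,\dots,R\}$, a bound $\Lambda_{f,r}\in\{0,\Lambda\}$ and a convex function $g_{f,r}\colon\{0,\dots,\Lambda_{f,r}\}\to\mathbb Z$, where $\Lambda_{f,0}=\Lambda_{f,R}=0$;
\item a subset $\mathcal R$ of the \emph{rounds} $\{1,\dots,R\}$, and for each $r\in\mathcal R$ a triple $(f_r,f'_r,\delta_r)$ of two distinct chains and an integer with $|\delta_r|\le2\Lambda$.
\end{itemize}
For integers $x_{f,r}\in\{0,\dots,\Lambda_{f,r}\}$, put $v_{f,r}=x_{f,r-1}+x_{f,r}$ and
\begin{equation}\label{eq:E}
E(x)=\sum_{f,r}g_{f,r}(x_{f,r})-M\sum_{f}\sum_{r=1}^Rv_{f,r}^2-\sum_{r\in\mathcal R}\bigl(v_{f_r,r}-v_{f'_r,r}-\delta_r\bigr)^+ .
\end{equation}
The question is whether $\min_xE(x)\le0$.

\begin{lemma}\label{lem:energy}
\textsc{Banded CSP} reduces to \textsc{Chain Energy} with $k+2$ chains.
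\end{lemma}
\begin{proof}
We proceed in three steps.

\emph{Constraints on differences.} We use a Sidon set in the manner of Erd\H{o}s and Tur\'an~\cite{ET}. Let $N=m(q+1)$ and $\psi(t)=2Nt^2+t$. For distinct $t,t'\in\{0,\dots,N-1\}$, the difference $\psi(t)-\psi(t')$ determines $(t,t')$: its residue modulo $2N$ gives $t-t'$, and the rest gives $t^2-t'^2$.

Write $\psi_j(a)=\psi((j-1)(q+1)+a)$. We introduce unknowns $z_0,\dots,z_m$. For $j=1,\dots,m$ in this order, we list the constraints
\[
z_j-z_0\in\{\psi_j(0),\dots,\psi_j(q)\},\qquad
z_j-z_i\ne\psi_j(b)-\psi_i(a)\quad\text{for each conflict }(i,a,j,b).
\]
Any integer solution gives a solution of the \textsc{Banded CSP} instance. Conversely, a solution $(a_1,\dots,a_m)$ of that instance gives the solution $z_0=0$, $z_j=\psi_j(a_j)$. Its values are at most $\Lambda/2$, where $\Lambda=2\psi(N)$.

\emph{Penalties.} Each constraint has the form $z-z'\in D$. We give it a private unknown $z''$ and the penalty
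\[
[z-z'\notin D]+(z+z'+z''-\Lambda)^2 ,
\]
where the bracket is $1$ if its condition holds and $0$ otherwise. Let all unknowns range over $\{0,\dots,\Lambda\}$, and let $\Pi$ be the sum of all penalties. Then $\Pi\ge0$, and $\Pi=0$ is attainable exactly for yes-instances. The penalty above equals
\[
\Lambda^2+\sum_{\zeta\in\{z,z',z''\}}(3\zeta^2-2\Lambda\zeta)+\Bigl([z-z'\notin D]-(z-z')^2\Bigr)-(z-z'')^2-(z'-z'')^2 .
\]
Each of the last three summands is an integer-valued function $\chi(u)$ of a difference $u$ of two unknowns. Its second differences $\chi(d+1)-2\chi(d)+\chi(d-1)$ lie in $\{-4,\dots,0\}$. On $\{-\Lambda,\dots,\Lambda\}$, such a function is an integer affine function minus a sum of terms $(u-d)^+$ with $|d|<\Lambda$, where each $d$ occurs at most four times. Therefore
\begin{equation}\label{eq:Pi}
\Pi=\sum_\zeta G_\zeta(\zeta)-\sum(\zeta-\zeta'-d)^+ ,
\end{equation}
where each $G_\zeta$ is convex and integer-valued, and the second sum has $O(\Lambda)$ terms per constraint.

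\emph{Layout.} Assign $z_j$ to chain $1+(j\bmod k)$ for $j\ge1$, assign $z_0$ to chain $k+1$, and assign all private unknowns to chain $k+2$. The three unknowns of a constraint then lie on distinct chains.

A constraint with $\tau$ terms in the second sum of~\eqref{eq:Pi} receives a block of $\tau+1$ consecutive positions. The blocks follow the order of the constraints. We leave one unused position between consecutive blocks and one at each end. The $\tau$ rounds $r$ for which $r-1$ and $r$ both lie in the block carry one term each. The term $(\zeta-\zeta'-d)^+$ becomes the triple consisting of the chain of $\zeta$, the chain of $\zeta'$, and $2d$.

The \emph{interval} of an unknown runs from the start of the first block in which it occurs to the end of the last one. For $j\ge1$, the unknown $z_j$ occurs only in the constraints listed for $j,\dots,j+k-1$. Hence any two intervals on one chain are separated by at least one position. We set $\Lambda_{f,r}=\Lambda$ if $r$ lies in an interval on chain $f$, and $\Lambda_{f,r}=0$ otherwise.

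We build the functions $g_{f,r}$ starting from zero. For each unknown $\zeta$, add $2G_\zeta$ at the first position of its interval. Then consider each chain $f$ and round $r$. If both positions $r-1$ and $r$ have bound $\Lambda$, add $2Mx^2$ at both. If exactly one has bound $\Lambda$, add $Mx^2$ at that one. Together with $-Mv_{f,r}^2$, these additions contribute $M(x_{f,r-1}-x_{f,r})^2$ in the first case and $0$ otherwise.

Thus $E=MJ+E'$, where $J$ is the sum of the squared jumps of $x$ inside intervals and $E'$ does not depend on $M$. If $J=0$, then $x$ assigns one value to each unknown, and $E'=2\Pi$ by~\eqref{eq:Pi}. Finally, $|E'|$ has a polynomial upper bound, and we choose $M$ larger than this bound. Then $E(x)\le0$ holds if and only if $J=0$ and $\Pi=0$.
\end{proof}

\subsection{The construction}
Fix an instance of \textsc{Chain Energy}. We first define the function that a round of the schedule will evaluate. Let $\Theta=10\Lambda(K+1)$. Set $o_{f,r}=10\Lambda f$, except that $o_{f_r,r}=10\Lambda f'_r+\delta_r$ for $r\in\mathcal R$.

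Given $x$, round $r$ has $\nu=K+2M(\Theta+1)$ \emph{keys} $\kappa_1,\dots,\kappa_\nu$. These are $o_{f,r}-v_{f,r}$ for each chain $f$, and $2M$ copies of each integer in $\{0,\dots,\Theta\}$. Define
\[
\Phi_r(x)=\sum_i\kappa_i+\sum_{i<i'}\min\{\kappa_i,\kappa_{i'}\}+\sum_f\bigl(\nu x_{f,r}+x_{f,r-1}-\Lambda_{f,r-1}\bigr).
\]

\begin{lemma}\label{lem:phi}
There are polynomially bounded integers $c_{f,r,1}\ge\dots\ge c_{f,r,\Lambda_{f,r}}$ such that
\[
\sum_{r=1}^R\Phi_r(x)+\sum_{f,r}\ \sum_{i>x_{f,r}}c_{f,r,i}
\]
differs from $E(x)$ by a constant.
\end{lemma}
\begin{proof}
The key $\kappa=o_{f,r}-v_{f,r}$ of a chain lies in $\{0,\dots,\Theta\}$. Its pairs with the constant keys contribute
\[
2M\sum_{\theta=0}^{\Theta}\min\{\kappa,\theta\}=-M\kappa^2+M(2\Theta+1)\kappa .
\]
This is $-Mv_{f,r}^2$ plus an affine function of $x$.

The keys of two chains have disjoint ranges, so their minimum is affine, unless the chains are $f_r$ and $f'_r$. For that pair, the minimum equals the key of $f'_r$ minus $(v_{f_r,r}-v_{f'_r,r}-\delta_r)^+$.

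Hence $\sum_r\Phi_r(x)$ equals the last two parts of~\eqref{eq:E}, with their signs, plus $\sum_{f,r}\lambda_{f,r}x_{f,r}$ plus a constant, for suitable integers $\lambda_{f,r}$. Set
\[
c_{f,r,i}=g_{f,r}(i-1)-g_{f,r}(i)+\lambda_{f,r} .
\]
These numbers are nonincreasing in $i$ by convexity. Moreover, $\sum_{i>x}c_{f,r,i}$ equals $g_{f,r}(x)-\lambda_{f,r}x$ up to a constant.
\end{proof}

The scheduling instance has families $0,\dots,K$ and depends on two large numbers $\Omega$ and $A$. Family $0$ has setup time $0$, and all other families have setup time $\Omega$. Each job has a \emph{level} $\ell\in\{1,\dots,2R\}$, and we write $\rho(\ell)=2R+1-\ell$. For each round $r$ we create the following jobs:
\begin{itemize}
\item For each chain $f$, an \emph{anchor} in family $f$ at level $2r-1$. It has processing time $A-\Omega$ and weight $\rho(2r-1)A+o_{f,r}-\Lambda_{f,r-1}$.
\item For each $\theta\in\{0,\dots,\Theta\}$, exactly $2M$ \emph{markers} in family $0$ at level $2r-1$. Each has processing time $A$ and weight $\rho(2r-1)A+\theta$.
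\item A \emph{separator} in family $0$ at level $2r$. It has processing time $\Omega A$ and weight $\rho(2r)\Omega A$.
\item For each chain $f$ and each $i\in\{1,\dots,\Lambda_{f,r}\}$, a \emph{short job} in family $f$ at level $2r$. It has processing time $1$ and weight $\rho(2r)+c_{f,r,i}/\Omega$.
\end{itemize}
Anchors, markers and separators are called \emph{long}. There are no short jobs at level $2R$.

Let $Q$ be the maximum of the number of jobs, $\Theta$, all $|c_{f,r,i}|$, and a sufficiently large absolute constant. None of these depends on $\Omega$ or $A$. We set $\Omega=Q^4$ and $A=Q^{12}$. All processing times and weights are then positive and polynomially bounded. Multiplying the weights by $\Omega$ makes them integral; we omit this factor in the analysis.

\subsection{Correctness}
We consider only schedules without idle time, and we treat each setup as an item of weight $0$. Write the length and weight of each item as
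\[
p_i=\alpha_iA+p'_i,\qquad w_i=\beta_iA+w'_i ,
\]
following the formulas above. Thus $\alpha_i=1$ for anchors and markers, $\alpha_i=\Omega$ for separators, and $\beta_i=\rho(\ell)\alpha_i$ for a long job at level $\ell$. Short jobs and setups have $\alpha_i=\beta_i=0$.

Let $i\preceq j$ mean that $i=j$ or $i$ precedes $j$. The cost of a schedule is
\[
\sum_{i\preceq j}p_iw_j=A^2\Gamma_2+A\Gamma_1+\Gamma_0 ,
\]
where
\[
\Gamma_2=\sum_{i\preceq j}\alpha_i\beta_j,\qquad
\Gamma_1=\sum_{i\preceq j}(\alpha_iw'_j+p'_i\beta_j),\qquad
\Gamma_0=\sum_{i\preceq j}p'_iw'_j .
\]
There are at most $2Q$ items, with $\alpha_i,|p'_i|\le\Omega$, $\beta_i\le Q\Omega$ and $|w'_i|\le2Q$. Hence $|\Gamma_1|=O(Q^{11})$ and $|\Gamma_0|=O(Q^7)$.

A schedule is \emph{sorted} if the long jobs appear in order of nondecreasing level. It is \emph{regular} if it is sorted and every short job at level $2r$ shares a batch with an anchor of round $r$ or $r+1$.

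\begin{lemma}\label{lem:regular}
Every optimal schedule is regular.
\end{lemma}
\begin{proof}
The integer $\Gamma_2$ depends only on the order of the long jobs. By Smith's rule~\cite{Smith}, it is minimized exactly by the sorted schedules. An increase of $\Gamma_2$ costs at least $A^2$, which exceeds any possible change of $A\Gamma_1+\Gamma_0$. So every optimal schedule is sorted.

For a sorted schedule we split $\Gamma_1$ into three parts. Below, a constant is a number that is the same for all sorted schedules.

\emph{Setups.} A setup of length $\Omega$ contributes $\Omega$ times the sum of $\beta_j$ over the later jobs. An anchor $a$ has $p'_a=-\Omega$ and thus contributes $-\Omega\sum_{j\succeq a}\beta_j$. There is a separator between any two anchors of the same family, so each anchor is the only long job in its batch. Hence its contribution cancels that of the setup of its batch. What remains are the nonnegative contributions of the batches of families $1,\dots,K$ that contain no anchor. Each of these is at least $\Omega$ if a long job follows the batch.

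\emph{Weights of long jobs.} If $j$ is the $t$-th job at level $2r-1$, then the terms $\alpha_iw'_j$ sum to a constant plus $tw'_j$. Separators have $w'_j=0$.

\emph{Short jobs.} Let $j$ be a short job at level $\ell$ with weight $\rho(\ell)+c/\Omega$. Call a long job $i$ at level $\ell_i$ \emph{misplaced} for $j$ if $\ell_i<\ell$ and $i$ follows $j$, or if $\ell_i>\ell$ and $i$ precedes $j$. The pair $i,j$ contributes $\alpha_iw_j$ if $i$ comes first, and $\alpha_i\rho(\ell_i)$ otherwise. So $j$ contributes a constant plus
\begin{equation}\label{eq:short}
\sum_{i\text{ misplaced for }j}\alpha_i|\ell_i-\ell|\;+\;c\cdot(\text{number of separators before }j)\;+\;\varepsilon_j .
\end{equation}
Here $\varepsilon_j$ is $c/\Omega$ times the number of anchors and markers before $j$. In particular, $\sum_j|\varepsilon_j|\le Q^3/\Omega=1/Q$.

It follows that there is a constant $\Gamma$ such that $\Gamma_1\le\Gamma+O(Q^3)$ for all regular schedules. Now take a sorted schedule in which a short job $j$ at level $2r$ violates regularity. If some separator is misplaced for $j$, then the first sum in~\eqref{eq:short} is at least $\Omega$. Otherwise $j$ lies before separator $r+1$ and, if $r>1$, after separator $r-1$. Its batch then contains no anchor and is followed by a long job. In both cases $\Gamma_1\ge\Gamma+\Omega-O(Q^3)$. Since $\Omega=Q^4$ and $|\Gamma_0|<A$, such a schedule is not optimal.
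\end{proof}

\begin{lemma}\label{lem:wc}
\textsc{Chain Energy} with $K$ chains reduces to $1|s_f|\sum w_jC_j$ with $K+1$ families and numbers encoded in unary.
\end{lemma}
\begin{proof}
Take a regular schedule. Let $x_{f,r}$ be the number of short jobs of family $f$ and level $2r$ that join the anchor of round $r$. We minimize $\Gamma_1$ for fixed $x$, ignoring constants and the terms $\varepsilon_j$.

A short job that joins round $r+1$ follows one more separator than a short job that joins round $r$. So the middle terms of~\eqref{eq:short} sum to at least $\sum_{f,r}\sum_{i>x_{f,r}}c_{f,r,i}$. Equality holds if the jobs with indices $i\le x_{f,r}$ join round $r$.

Suppose that the anchor of family $f$ is the $t$-th of the $\nu$ jobs at level $2r-1$. Its batch contains $x_{f,r}$ short jobs at level $2r$, each with at least $\nu-t$ misplaced jobs. It also contains $\Lambda_{f,r-1}-x_{f,r-1}$ short jobs at level $2r-2$, each with at least $t-1$ misplaced jobs. Each misplaced job costs $1$, and both bounds are attained by ordering the batch by level. Together with the term $tw'_j$ of the anchor, the batch then contributes
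\begin{multline*}
t(o_{f,r}-\Lambda_{f,r-1})+x_{f,r}(\nu-t)+(\Lambda_{f,r-1}-x_{f,r-1})(t-1)\\
=t(o_{f,r}-v_{f,r})+\nu x_{f,r}+x_{f,r-1}-\Lambda_{f,r-1} .
\end{multline*}
A marker with value $\theta$ in place $t$ contributes $t\theta$. Thus the order within round $r$ enters only through $\sum_it_i\kappa_i$, where $t_i$ is the place of the job with key $\kappa_i$. This sum counts each key once, and once more for every job before it in the round. Its minimum is therefore $\sum_i\kappa_i+\sum_{i<i'}\min\{\kappa_i,\kappa_{i'}\}$, attained by ordering the keys nonincreasingly. So the best contribution of round $r$ is $\Phi_r(x)$.

All these choices can be made simultaneously, and every $x$ occurs. By Lemmas~\ref{lem:phi} and~\ref{lem:regular}, the optimal cost is
\[
W_0+A\bigl(\min_xE(x)+\eta\bigr),\qquad |\eta|\le 1/Q+O(Q^7/A)<1/2 .
\]
Here $W_0$ collects the constants. It is an explicit sum of polynomially many polynomially bounded terms, so it can be computed in logarithmic space. As $E$ is integer-valued, the optimal cost is at most $W_0+A/2$ if and only if $\min_xE(x)\le0$.
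\end{proof}

\subsection{Unit weights}
We remove the weights by the standard method of splitting jobs into identical copies.

\begin{lemma}\label{lem:unit}
With numbers encoded in unary, $1|s_f|\sum w_jC_j$ with positive integer weights reduces to $1|s_f|\sum C_j$ with the same number of families.
\end{lemma}
\begin{proof}
Replace each job $j$ by $w_j$ unit-weight copies of length $p_j/w_j$ in the same family. Among the optimal schedules, choose one with the fewest maximal runs of copies of a single job.

Suppose that some job has two runs $G_1$ and $G_2$, in this order. Let $X$ consist of all jobs and setups between them. Keeping all setups, we may move $G_1$ to just before $G_2$, or move $G_2$ to just after $G_1$. Writing $p(\cdot)$ and $w(\cdot)$ for total length and total weight, the cost changes by
\[
w(G_1)p(X)-p(G_1)w(X)\qquad\text{or}\qquad p(G_2)w(X)-w(G_2)p(X) .
\]
Since $w(G_1)/p(G_1)=w(G_2)/p(G_2)$, one of these changes is nonpositive. Deleting superfluous setups then gives an optimal schedule with fewer runs, a contradiction.

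So the copies of each job are consecutive, and the optimum is the original one minus $\sum_jp_j(w_j-1)/2$. To restore integrality, let $W=\sum_jw_j$ and round each length up to a multiple of $1/(2W^2)$. This raises the cost of any schedule by less than $1/2$. As the original optimum is an integer, it is still determined by the new one. Finally, multiply all lengths and setup times by $2W^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Lemmas~\ref{lem:energy}, \ref{lem:wc} and~\ref{lem:unit} turn \textsc{Banded CSP} into instances of both problems with $k+3$ families. The lower bounds follow from Proposition~\ref{prop:csp}. For membership in $\XNLP$, guess the schedule as in the proof of Theorem~\ref{thm:due}, and also store the current time and the cost so far. With unary input, these take $O(\log|I|)$ bits.
\end{proof}

\section{The two-machine flow shop}\label{sec:flow}
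To prove Theorem~\ref{thm:flow}, we return to \textsc{Buffer Emptying}. We first reduce it to the flow shop, and then give a reduction to it that uses only small numbers.

\subsection{From buffers to the flow shop}
\begin{lemma}\label{lem:flow}
\textsc{Buffer Emptying} with $K$ buffers reduces to $F2|s_f|C_{\max}$ with $K+2$ families, unit setup times on the first machine, and zero setup times on the second. Polynomially bounded numbers remain polynomially bounded.
\end{lemma}
\begin{proof}
As the second machine needs no setups, we may assume that it processes the jobs in the order in which they leave the first machine. Fix such an order, and start everything as early as possible. Let $\gamma_j=p_{2j}-p_{1j}$, and let $s(j)$ be the number of setups on the first machine before job $j$ starts. The makespan is
\[
\max_j\Bigl(s(j)+\sum_{i\preceq j}p_{1i}+\sum_{i\succeq j}p_{2i}\Bigr).
\]
Take $Z$ and $L$ from~\eqref{eq:ZL}. We ask for makespan at most $L+\sum_jp_{2j}$, which is equivalent to
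\begin{equation}\label{eq:flow}
p_{1j}+s(j)\le L+\sum_{i\prec j}\gamma_i\qquad\text{for all jobs }j .
\end{equation}

The jobs and families are those of Lemma~\ref{lem:lmax}, with new processing times:
\begin{itemize}
\item Separator $S_t$ has $p_1=tL+Z(P_{\le t}-c_t)-t-B$ and $\gamma=L$.
\item Job $(f,t)$ has $p_1=tL-T-B$ and $\gamma=Za_{f,t}$.
\end{itemize}
Each job with index $t$ has $p_1>(t-1)L+ZP$. If at most $t-2$ separators precede it, the right side of~\eqref{eq:flow} is at most $(t-1)L+ZP$. So~\eqref{eq:flow} forces the separators into the order $S_1,\dots,S_T$, and it forces each job $(f,t)$ with $t>1$ to follow $S_{t-1}$.

Consider any order with these two properties. Let $X_t$ be the sum of $a_{f,t'}$ over the jobs with $t'\le t$ that follow $S_t$. Let $b_t$ count the setups of families $1,\dots,K$ before $S_t$. Then $s(S_t)=t+b_t$, and the right side of~\eqref{eq:flow} for $S_t$ is $tL+Z(P_{\le t}-X_t)$. So~\eqref{eq:flow} holds for $S_t$ if and only if
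\begin{equation}\label{eq:flow2}
ZX_t+b_t\le Zc_t+B .
\end{equation}
If~\eqref{eq:flow2} holds for all $t$, then $X_t\le c_t$ for all $t$, no job follows $S_T$, and $b_T\le B$. Letting $e(f,t)$ be the index of the first separator after $(f,t)$ then gives a feasible plan.

Conversely, given a feasible plan, schedule for $t=1,\dots,T$ the jobs with removal period $t$, grouped by family, and then $S_t$. This order satisfies~\eqref{eq:flow2}. A job $j=(f,t)$ follows at least $t-1$ separators and has $s(j)\le T+B$, so it satisfies~\eqref{eq:flow} as well.
\end{proof}

\subsection{Strong NP-hardness}
Akbalik, Penz and Rapine~\cite{APR} proved that lot sizing with a shared inventory bound is strongly $\NP$-hard with stationary setup costs. We need all costs to equal $1$, and include a short proof for this case.

\begin{lemma}\label{lem:strong}
\textsc{Buffer Emptying} is strongly $\NP$-hard.
\end{lemma}
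\begin{proof}
We reduce from \textsc{3-Partition}, which is strongly $\NP$-hard~\cite{GJ}. Its input consists of integers $x_1,\dots,x_{3m}$ with sum $mV$ and $V/4<x_i<V/2$. It asks whether they can be split into $m$ groups of sum $V$.

We use $3m$ buffers, $m+1$ periods, and budget $6m$. Let $H=m^2V$. Buffer $i$ receives $Hx_i$ in period $1$, receives $x_i$ in each of the periods $2,\dots,m$, and receives $1$ in period $m+1$. The capacities are
\[
c_t=H(m-t)V+H-1\quad(t<m),\qquad c_m=\tbinom m2V,\qquad c_{m+1}=0 .
\]
Each buffer must be emptied in period $m+1$. As $c_m<H$, it must also be emptied earlier. By the budget, buffer $i$ is then emptied in exactly one period $\tau_i\le m$.

Let $Y_t=\sum_{i:\,\tau_i\le t}x_i$. The content after period $t<m$ is $H(mV-Y_t)$ plus a nonnegative amount less than $H$. So capacity $c_t$ is respected if and only if $Y_t\ge tV$. The content after period $m$ is
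\[
\sum_ix_i(m-\tau_i)=\sum_{t=1}^{m-1}Y_t .
\]
Hence all capacities are respected if and only if $Y_t=tV$ for all $t\le m$. This says exactly that the periods $\tau_i$ split the numbers into $m$ groups of sum $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The first item follows from Lemmas~\ref{lem:strong} and~\ref{lem:flow}. The second follows from Proposition~\ref{prop:csp} and Lemmas~\ref{lem:prog}, \ref{lem:sim} and~\ref{lem:flow}.
\end{proof}

\section{Discussion and Open Problems}
We showed that the three single machine problems of Monma and Potts~\cite{MP} are $\XNLP$-hard in the number of families, and that under ETH their dynamic programs have asymptotically optimal exponents. We also ruled out a pseudo-polynomial time algorithm for the two-machine flow shop with family setups, unless $\mathsf{P}=\NP$.

Some questions remain. The numbers in Section~\ref{sec:due} grow exponentially with the length of the simulated program, and we do not know whether $1|s_f|L_{\max}$ or $F2|s_f|C_{\max}$ is fixed-parameter tractable for $F$ when the input is given in unary. The reduction in Section~\ref{sec:sum} uses one family with setup time zero, and it would be interesting to extend Theorem~\ref{thm:sum} to identical setup times. Finally, our bounds do not determine the best constant $c$ for which these problems can be solved in time $n^{cF+O(1)}$.

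\end{document}
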